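\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ind}{\operatorname{index}}

\begin{document}

\title{Equivariant spectral triples for $SU_q(\ell+1)$ and the quantum
spheres without Clebsch--Gordan formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakraborty and Pal determined the growth and the sign of equivariant
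Dirac operators on the $L_2$ spaces of $SU_q(\ell+1)$ and of the quantum
sphere $S_q^{2\ell+1}$. We give short proofs of their theorems that use no
formulae for Clebsch--Gordan coefficients. For the group, one commutator
identity gives the optimal bound on the singular values. The same identity
shows that the sign is trivial for $\ell>1$, because the representation
ring is then a polynomial ring in more than one variable. For the sphere,
the classification and the index pairing both come from comparing left and
right multiplication by one normal generator.
\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A homogeneous space of a compact quantum group has a canonical Hilbert
space, and one can ask for all the Dirac operators on it that respect the
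symmetry. Chakraborty and Pal studied this question for $SU_q(2)$
in~\cite{cp03}, and Connes~\cite{co04} obtained a local index formula for
one of their triples. In~\cite{cp05} they passed to higher rank. They
showed that the singular values of an equivariant Dirac operator on
$L_2(SU_q(\ell+1))$ grow at most linearly in the highest weight, that this
rate is attained, and that the sign is trivial if $\ell>1$. On the spheres
$S_q^{2\ell+1}$ of Vaksman and Soibelman~\cite{vs} they found the possible
growth rates and signs, and an optimal $(2\ell+1)$-summable operator with
nontrivial $K$-homology class. The results on spheres were published
in~\cite{cp08}, and the growth theorem for the group in~\cite{cp16}.

These proofs start from product formulae for the Clebsch--Gordan
coefficients in the Gelfand--Tsetlin basis. Estimates of the products
define a graph on the set of tableaux, which is analysed by several
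sweepout algorithms. The index is computed by letting $q$ tend to $0$.

Our aim is to prove the same theorems without any of these steps. For the
group, we attach to an equivariant operator a matrix in each finite
dimensional representation. A commutator measures how this matrix changes
under a tensor product. The growth bound is then the triangle inequality.
For the sign we keep only the ranks of the matrices, and the theorem
becomes a statement about divisibility of polynomials. The argument applies
to every equivariant operator, whereas the estimates in~\cite{cp05,cp16}
are made for operators diagonal in the Gelfand--Tsetlin basis. For the
sphere, the one estimate needed comes from moving a generator from the left
of a monomial to its right. The same move reduces the index pairing to the
index of the unilateral shift, at the given value of $q$.

Several of the ideas have precedents. The induction on tensor powers in
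section~5 is the one by which Vergnioux~\cite{ve} compares a length on a
discrete quantum group with the word length; for Dirac operators and word
length on discrete groups see Connes~\cite{co89}. Lemma~\ref{ring} is
modelled on the Koszul complex proof of the classical fact that $\bbz^\ell$
has one end, in the sense of~\cite{ho}, for $\ell>1$. The decomposition of
the sphere algebra is well known~\cite{nym,vs}. Saurabh~\cite{sa} used
ratios of norms of highest weight vectors to bound Dirac operators on the
classical spheres. The graph in section~7, and the way the sign is read off
from it, are those of~\cite{cp05}. The index computation follows the
pattern of the Toeplitz index theorem; related shifts on $q$-commuting
monomials are studied in~\cite{bgn}.

Sections~2 and~3 list the standard facts that we use. No result
of~\cite{cp03,cp05,cp08,cp16} is assumed. Section~4 contains the commutator
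identity. Sections~5 and~6 treat the singular values and the sign for
$SU_q(\ell+1)$ (theorems~7.10 and 8.5--8.7 of~\cite{cp05}). Section~7,
which is independent of sections~4--6, treats the spheres (theorems~9.5
and~9.6 of~\cite{cp05}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The general setting}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A \textbf{Dirac operator} for a unital $*$-algebra of bounded operators is
a self-adjoint operator $D$ with compact resolvent whose commutators with
the algebra are bounded. The projection $P=\chi_{[0,\infty)}(D)$ then has
compact commutators with the norm closure of the algebra~\cite{bj}. We put
$\sgn D=2P-I$, and call the sign \textbf{trivial} if $P$ or $I-P$ has
finite rank.

We call $D$ \textbf{$p$-summable} if $(I+D^2)^{-p/2}$ lies in the Dixmier
ideal. This holds if the number of eigenvalues of $|D|$ in $[0,t]$ is
$O(t^p)$. It fails if that number grows at least like a higher power
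of~$t$.

Given a unitary representation of a compact quantum group on the Hilbert
space, a self-adjoint operator is \textbf{equivariant} if it commutes with
the representation. It then preserves the isotypic components. In our
examples these are finite dimensional, so their algebraic sum is a core.
This core is invariant under the algebra, and commutators are computed on
it.

Finally, let $M$ be self-adjoint with integer spectrum and eigenprojections
$E_j$. If $a$ is bounded and $E_iaE_j=0$ for $|i-j|>1$, then
\begin{equation}\label{band}
 \|[M,a]\|=\Bigl\|\sum_jE_{j+1}aE_j-\sum_jE_{j-1}aE_j\Bigr\|\le 2\|a\|.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on $SU_q(\ell+1)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix $0<q<1$ and $\ell\geq1$, and put $G=SU_q(\ell+1)$. Let
$\cla\subset C(G)$ be the Hopf $*$-algebra generated by the entries of the
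fundamental unitary $u=(u_{ij})$, with coproduct $\Delta$ and counit
$\epsilon$. Let $h$ be the Haar state and $L_2(G)$ the completion of $\cla$
in the norm $\|a\|_2=h(a^*a)^{1/2}$. The algebra acts on $L_2(G)$ by left
multiplication. The group acts by the right regular representation, which
is given on $\cla$ by $\Delta$.

A finite dimensional representation on a Hilbert space $V_w$ is a unitary
matrix $w=(w_{rs})$ over $\cla$ with
$\Delta(w_{rs})=\sum_tw_{rt}\otimes w_{ts}$. The tensor product
$w\otimes v$ has entries $w_{rs}v_{ij}$. The irreducibles $u^\lambda$ are
indexed by the Young diagrams
$\lambda=(\lambda_1\ge\dots\ge\lambda_\ell\geq\lambda_{\ell+1}=0)$. Their
weights, conjugates, fusion rules and branching rules are those of
$SU(\ell+1)$; see~\cite{ks,nt,wo}. In particular:
\begin{enumerate}
\item[(R1)] The constituents $u^\mu$ of $u\otimes u^\lambda$ arise by
adding a box to $\lambda$ and deleting a full column if one appears. Hence
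$|\mu_1-\lambda_1|\le1$, and $u^\lambda$ occurs in $u^{\otimes n}$ for
$n=\sum_i\lambda_i\le\ell\lambda_1$.
\item[(R2)] The dimension of $u^\lambda$ is
$\dim\lambda=\prod_{i<j}(\lambda_i-\lambda_j+j-i)/(j-i)$. Its conjugate
$u^{\bar\lambda}$ has $\bar\lambda_1=\lambda_1$.
\item[(R3)] The representation ring $R$ is the polynomial ring over $\bbz$
on the classes of the $\ell$ fundamental representations
$v_1,\dots,v_\ell$.
\end{enumerate}
Let $L_\lambda$ be the span of the elements $(u^\lambda_{rs})^*$. By the
Peter--Weyl theorem these elements form a basis of $L_\lambda$, the
$L_\lambda$ are the isotypic components of $L_2(G)$, and $\cla$ is their
orthogonal direct sum.

In section~7 we use three more facts. The algebra $\cla$ has no zero
divisors~\cite{bg}. The state $h$ is faithful on $C(G)$~\cite{na}. Its
modular automorphism multiplies $u_{ij}$ by a power of $q$ with exponent
proportional to $\ell+2-i-j$ (\cite{ks}, chapter~11). It therefore fixes
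$u_{1,\ell+1}$, so that
\begin{equation}\label{central}
 h(ab)=h(ba),\qquad a\in C(G),\quad b\in C^*(1,u_{1,\ell+1}).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariance and commutators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\clh=\bbc^m\otimes L_2(G)$, with $\cla$ and $G$ acting on the second
factor. A representation $w$ acts as a unitary on $V_w\otimes\clh$, its
entries acting by left multiplication. Thus
\[
 J_w:V_w\otimes\bbc^m\to V_w\otimes\clh,\qquad J_w\xi=w^*(\xi\otimes1),
\]
is an isometry. Explicitly,
$J_w(e_r\otimes\eta)=\sum_se_s\otimes\eta\otimes w_{rs}^*$. We usually omit
identity factors in tensor products of operators.

\begin{lmma}\label{symbol}
Let $T$ be an equivariant self-adjoint operator on $\clh$, and put
$T^w=J_w^*TJ_w$ and $T^\lambda=T^{u^\lambda}$. Then $TJ_w=J_wT^w$. The
restriction of $T$ to $\bbc^m\otimes L_\lambda$ has the same eigenvalues as
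$T^\lambda$, with multiplicities multiplied by $\dim\lambda$.
\end{lmma}
\begin{proof}
Equivariance gives
\[
 (\id\otimes\Delta)T(\eta\otimes w_{rs}^*)
   =\sum_tT(\eta\otimes w_{rt}^*)\otimes w_{ts}^*.
\]
Apply $\epsilon$ to the middle factor. We get
\[
 T(\eta\otimes w_{rs}^*)=\sum_t C_{tr}\eta\otimes w_{ts}^*
\]
with matrices $C_{tr}\in M_m(\bbc)$ independent of $s$. This says that
$TJ_w=J_wC$, where $C=(C_{tr})$, and so $C=T^w$. If $w=u^\lambda$, the same
formula exhibits $T$ on $\bbc^m\otimes L_\lambda$ as a direct sum of copies
of $C$, one for each $s$.
\end{proof}

So $T^w$ is unitarily equivalent to the restriction of $I\otimes T$ to an
invariant subspace. It is self-adjoint, and it is a projection if $T$ is.
By the definition of $J_w$, a unitary equivalence $w\cong\bigoplus w_i$
gives a unitary equivalence $T^w\cong\bigoplus T^{w_i}$.

\begin{ppsn}\label{key}
For any two representations $w$ and $v$,
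\begin{equation}\label{identity}
 \|T^{w\otimes v}-T^w\otimes I_{V_v}\|=\|[T,v^*]J_w\|.
\end{equation}
\end{ppsn}
\begin{proof}
On $V_w\otimes V_v\otimes\clh$ the unitary $w\otimes v$ is the product
$wv$. Hence $J_{w\otimes v}=v^*J_w$, and lemma~\ref{symbol} gives
\[
 [T,v^*]J_w=TJ_{w\otimes v}-v^*J_wT^w
   =J_{w\otimes v}\,(T^{w\otimes v}-T^w\otimes I_{V_v}).
\]
Since $J_{w\otimes v}$ is an isometry, the norms agree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterization of $|D|$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Define $\widetilde D$ on $L_2(G)$ by
$\widetilde Du^\lambda_{rs}=\lambda_1u^\lambda_{rs}$. By (R2), it acts on
$L_\lambda$ as the scalar $\lambda_1$.

\begin{thm}\label{growth}
The operator $\widetilde D$ is an equivariant $\ell(\ell+2)$-summable Dirac
operator. Every equivariant Dirac operator $D$ on $\bbc^m\otimes L_2(G)$
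satisfies
\[
 |D|\le a+b\widetilde D
\]
for some $a,b>0$, and is not $p$-summable for any $p<\ell(\ell+2)$.
\end{thm}
\begin{proof}
The commutators $[\widetilde D,u_{ij}]$ are bounded by (R1)
and~(\ref{band}). The number of eigenvalues of $\widetilde D$ in $[0,t]$ is
$\sum_{\lambda_1\le t}(\dim\lambda)^2$. This sum has $O(t^\ell)$ terms,
each $O(t^{\ell(\ell+1)})$ by (R2). Both orders are attained by the
diagrams whose differences $\lambda_i-\lambda_{i+1}$ all lie in
$[t/(2\ell),t/\ell]$. So the sum has exact order $t^{\ell(\ell+2)}$.

Given $D$, put $c=\|[D,u^*]\|$ and let $a$ be the norm of $D^w$ for the
trivial representation $w$. By (\ref{identity}) with $v=u$ and induction,
$\|D^{u^{\otimes n}}\|\le a+cn$. Hence $\|D^\lambda\|\le a+c\ell\lambda_1$
by (R1). By lemma~\ref{symbol} this gives the required inequality, and the
last assertion follows from the count above.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
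\section{Characterization of $\sgn D$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Put $t_i=v_i-\dim v_i\in R$. By (R3), $R=\bbz[t_1,\dots,t_\ell]$, and the
homomorphism $\dim:R\to\bbz$ is evaluation at the origin. Below, `almost
all' means all but finitely many.

\begin{lmma}\label{ring}
Let $\ell>1$, and let $\rho:R\to\bbz$ be additive. Suppose that, for each
$i$, $\rho(t_iu^\lambda)=0$ for almost all $\lambda$. Then there is an
integer $c$ such that $\rho(u^\lambda)=c\dim\lambda$ for almost all
$\lambda$.
\end{lmma}
\begin{proof}
Let $\tau:R\to\bbz$ be the multiplicity of the trivial representation, so
that $\tau(u^{\bar\lambda}u^\mu)=\delta_{\lambda\mu}$. An additive map
$R\to\bbz$ vanishes on almost all irreducibles if and only if it has the
form $w\mapsto\tau(gw)$ with $g\in R$, and $g$ is then unique. So
$\rho(t_iw)=\tau(g_iw)$ for some $g_i\in R$ and all $w\in R$. Computing
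$\rho(t_it_jw)$ in two ways gives
\[
 t_jg_i=t_ig_j.
\]
From $t_2g_1=t_1g_2$ we see that $g_1=t_1g$ for a polynomial $g\in R$. Then
$g_j=t_jg$ for every $j$. Therefore $w\mapsto\rho(w)-\tau(gw)$ vanishes on
the ideal $(t_1,\dots,t_\ell)=\ker\dim$. It thus equals $c\dim$, where
$c=\rho(1)-\tau(g)\in\bbz$. Finally, $\tau(gu^\lambda)=0$ for almost all
$\lambda$.
\end{proof}

\begin{thm}\label{sign}
If $\ell>1$, every equivariant Dirac operator $D$ on $L_2(G)$ has trivial
sign.
\end{thm}
\begin{proof}
Let $P=\chi_{[0,\infty)}(D)$. The function $\rho(w)=\rank P^w$ extends to
an additive map $R\to\bbz$. Fix $v=v_i$. The operator $[P,v^*]$ is compact
and the spaces $V_v\otimes L_\lambda$ are mutually orthogonal. So its
restriction to $V_v\otimes L_\lambda$ has norm less than $1$ for almost all
$\lambda$. For such $\lambda$ and $w=u^\lambda$, the range of $J_w$ lies in
$V_w\otimes L_\lambda$, and (\ref{identity}) gives
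\[
 \|P^{w\otimes v}-P^w\otimes I_{V_v}\|<1.
\]
Projections at distance less than $1$ have equal rank. Hence
\begin{equation}\label{ranks}
 \rho(u^\lambda\otimes v_i)=\rho(u^\lambda)\dim v_i
 \qquad\mbox{for almost all }\lambda.
\end{equation}
By lemma~\ref{ring}, $\rank P^\lambda=c\dim\lambda$ for almost all
$\lambda$, with $c$ an integer. As $P^\lambda$ acts on a space of dimension
$\dim\lambda$, either $c=0$ or $c=1$. By lemma~\ref{symbol}, $P$ has finite
rank in the first case and $I-P$ in the second.
\end{proof}

\begin{rmrk}
The only special property of $G$ used here is (R3). So the theorem holds
for the $q$-deformation of any simply connected compact semisimple Lie
group of rank at least two.
\end{rmrk}

\begin{rmrk}\label{rankone}
For $\ell>1$, theorem~\ref{sign} contains the description of the sign by
`free planes' in \cite{cp05}, theorem~8.5. For $\ell=1$ that description is
part of theorem~\ref{classify} below. It also has a basis-free form. For
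$\ell=1$, (\ref{ranks}) says that the integers
$\rank P^{(n,0)}\in[0,n+1]$ eventually form an arithmetic progression. Its
difference must be $0$ or $1$. So the range of $P$ or of $I-P$ contains
almost all irreducibles with one and the same multiplicity.
\end{rmrk}

Nontrivial signs do occur when $m>1$. The examples of~\cite{cp05} are
defined in terms of Gelfand--Tsetlin tableaux $\mathbf r=(r_{ab})$. These
index an orthonormal weight basis of each irreducible, the $a$th row being
the highest weight under $U_q(\mathfrak{gl}_{\ell+2-a})$. On the
corresponding orthogonal basis of $L_2(G)$ define, for $1\le i\le\ell$,
\[
 N_iu^\lambda_{\mathbf{rs}}=f_i(\mathbf r)\,u^\lambda_{\mathbf{rs}},\qquad
 f_i(\mathbf r)=\min_{1\le a\le\ell+1-i}(r_{a+1,i}-r_{a,i+1})
 \in\{0,\dots,\lambda_1\}.
\]

\begin{thm}\label{multiple}
Let $\gamma_1,\dots,\gamma_{\ell+1}$ be anticommuting self-adjoint
unitaries on $\bbc^m$. Then
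$D=\sum_{i=1}^\ell\gamma_i\otimes N_i+\gamma_{\ell+1}\otimes\widetilde D$
is an equivariant $\ell(\ell+2)$-summable Dirac operator with nontrivial
sign. Every equivariant Dirac operator $D'$ on the same space satisfies
$|D'|\le a+b|D|$ for some $a,b>0$.
\end{thm}
\begin{proof}
Equivariance holds because $f_i$ does not depend on $\mathbf s$. Restricted
to any algebra in the Gelfand--Tsetlin chain, $u$ is the sum of the vector
representation and trivial ones. So $u_{jk}u^\lambda_{\mathbf{rs}}$ is a
combination of elements $u^\mu_{\mathbf{r}'\mathbf{s}'}$ in which each row
of $\mathbf r'$ is that of $\mathbf r$ with at most one box added. Then
$|f_i(\mathbf r')-f_i(\mathbf r)|\le1$, and $[N_i,u_{jk}]$ is bounded
by~(\ref{band}). Since $D^2=\sum_iN_i^2+\widetilde D^2$, we have
$\widetilde D\le|D|\le\sqrt{\ell+1}\,\widetilde D$. Compactness of the
resolvent, summability and the last assertion now follow from
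theorem~\ref{growth}. For $\lambda\neq0$, $D$ acts on
$\bbc^m\otimes u^\lambda_{\mathbf{rs}}$ by an invertible matrix of trace
zero, so its sign is nontrivial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The odd dimensional quantum spheres}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\clb\subset\cla$ be the $*$-algebra generated by $x_j=u_{1j}$,
$1\le j\le\ell+1$. Its closures in $C(G)$ and $L_2(G)$ are
$C(S_q^{2\ell+1})$ and $L_2(S_q^{2\ell+1})$. It is invariant under the
right regular representation, and its elements are fixed by left
translation by $SU_q(\ell)$. Put
\[
 z_j=q^{1-j}x_j^*,\qquad z=z_{\ell+1},\qquad x=x_{\ell+1}=q^\ell z^*,
 \qquad y=z^*z.
\]
Of the sphere relations~\cite{hs,vs} we need the following:
\begin{equation}\label{relations}
\begin{gathered}
 z_iz_j=qz_jz_i\quad(j<i),\qquad zz^*=z^*z,\\
 z^*z_j=qz_jz^*\quad(j\le\ell),\qquad \sum_jz_jz_j^*=1.
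\end{gathered}
\end{equation}
(The third follows from the first two by the Fuglede--Putnam theorem.
In~\cite{cp05} it is printed with $q$ on the other side.)

\begin{lmma}\label{normal}
\begin{enumerate}
\item For all $a\in\cla$, one has $\|az\|_2\le\|a\|_2$ and
$\|az^*\|_2\le\|a\|_2$.
\item The spectrum of $y$ lies in $[0,q^2]\cup\{1\}$, and $\|z^n\|_2$
decreases to a positive limit.
\end{enumerate}
\end{lmma}
\begin{proof}
We have $0\le y\le1$. By (\ref{central}),
\[
 \|az\|_2^2=\|az^*\|_2^2=h(a^*ay)=\|a\|_2^2-\|a(1-y)^{1/2}\|_2^2,
\]
which proves part~1. For $j\le\ell$ we have $yz_j=q^2z_jy$, and so
\[
 y(1-y)=y\sum_{j\le\ell}z_jz_j^*=q^2\sum_{j\le\ell}z_jyz_j^*
   \le q^2\|y\|(1-y).
\]
Thus every spectral value of $y$ other than $1$ is at most $q^2\|y\|$.
Since $\|y\|>0$ is a spectral value, it equals $1$. Hence
$p=\chi_{\{1\}}(y)$ is a nonzero projection in $C(G)$, and
$\|z^n\|_2^2=h(y^n)$ decreases to $h(p)>0$.
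\end{proof}

\paragraph{Left multiplication operators.}
For $n,k\in\bbn=\{0,1,\dots\}$, let $\clh_{n,k}\subset\clb$ be the
subrepresentation generated by
\[
 \xi_{n,k}=x^nz_1^k.
\]
Terms with a negative index are understood to be zero. Define
\[
 X:\bbc^{\ell+1}\otimes L_2(S_q^{2\ell+1})\to L_2(S_q^{2\ell+1}),\qquad
 X(e_j\otimes\xi)=x_j\xi.
\]
Since $\Delta(x_j)=\sum_ix_i\otimes u_{ij}$, this is an intertwiner when
$\bbc^{\ell+1}$ carries the representation $u$. Unitarity of $u$ gives
$XX^*=\sum_jx_jx_j^*=I$.

\begin{ppsn}\label{decompose}
The space $\clh_{n,k}$ is irreducible of type $(n+k,k,\dots,k,0)$, and
$\clb$ is the orthogonal direct sum of these spaces. Moreover,
\begin{equation}\label{steps}
 x_j\clh_{n,k}\subset\clh_{n+1,k}\oplus\clh_{n,k-1},\qquad
 z_j\clh_{n,k}\subset\clh_{n-1,k}\oplus\clh_{n,k+1}.
\end{equation}
\end{ppsn}
\begin{proof}
The $x_j$ span a copy of $u$ and have weights $\varepsilon_j$. The $z_j$
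span its conjugate and have weights $-\varepsilon_j$. So $x$ and $z_1$ are
lowest weight vectors, and hence so is the nonzero product $\xi_{n,k}$. Its
weight is $n\varepsilon_{\ell+1}-k\varepsilon_1$, which gives the first
assertion.

Left translation by the maximal torus splits $\clb$ into orthogonal
subrepresentations according to the degree, where $\deg x_j=1$ and
$\deg z_j=-1$. The degree of $\clh_{n,k}$ is $n-k$ and its type determines
$n+k$, so these spaces are mutually orthogonal. The multiplicity of
$u^\lambda$ in $\clb$ is at most the dimension of its space of
$SU_q(\ell)$-fixed vectors. By the branching rule, this is the number of
$k$ for which $(k,\dots,k)\in\bbn^\ell$ interlaces $\lambda$. That is
exactly the number of spaces $\clh_{n,k}$ of type $\lambda$, so they
exhaust $\clb$.

The subrepresentation $X(\bbc^{\ell+1}\otimes\clh_{n,k})$ has degree
$n-k+1$. It is therefore a sum of spaces $\clh_{n',k'}$ with
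$n'-k'=n-k+1$, and $|n'+k'-n-k|\le1$ by (R1). This proves the first
inclusion. The second follows by taking adjoints.
\end{proof}

So $X$ has two kinds of blocks,
\[
 \bbc^{\ell+1}\otimes\clh_{n,k}\to\clh_{n+1,k}\qquad\mbox{and}\qquad
 \bbc^{\ell+1}\otimes\clh_{n,k+1}\to\clh_{n,k}.
\]
Denote their norms by $\alpha_{n,k}$ and $\beta_{n,k}$ respectively.

\begin{lmma}\label{blocks}
One has $\alpha_{n,k}\le q^{k+\ell}$, $\ \inf_n\alpha_{n,0}>0$, and
$\beta_{n,k}^2\ge1-q^2$.
\end{lmma}
\begin{proof}
By Schur's lemma, the adjoint of each block is a scalar multiple of an
isometry. Let $Y$ be the first block above. The vector $Y^*\xi_{n+1,k}$ has
the lowest weight that occurs in $\bbc^{\ell+1}\otimes\clh_{n,k}$, so it is
a multiple of $e_{\ell+1}\otimes\xi_{n,k}$. Therefore
\[
 \alpha_{n,k}\|\xi_{n+1,k}\|_2\|\xi_{n,k}\|_2
  =|\langle Y^*\xi_{n+1,k},e_{\ell+1}\otimes\xi_{n,k}\rangle|
  =\|\xi_{n+1,k}\|_2^2,
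\]
that is, $\alpha_{n,k}=\|\xi_{n+1,k}\|_2/\|\xi_{n,k}\|_2$. By
(\ref{relations}),
\[
 \xi_{n+1,k}=q^\ell z^*\xi_{n,k}=q^{k+\ell}\xi_{n,k}z^*.
\]
So part~1 of lemma~\ref{normal} gives the first bound. Part~2 gives the
second, since $\alpha_{n,0}=q^\ell\|z^{n+1}\|_2/\|z^n\|_2$. Finally, $X^*$
is isometric on $\clh_{n,k}$, so $\alpha_{n-1,k}^2+\beta_{n,k}^2=1$. The
third bound now follows from the first.
\end{proof}

\paragraph{Singular values and sign.}
Consider self-adjoint operators that act on each $\clh_{n,k}$ as a scalar
$d(n,k)$. If $\ell>1$, the $\clh_{n,k}$ are pairwise inequivalent, so these
are all the equivariant self-adjoint operators. If $\ell=1$, they are the
diagonal ones treated in~\cite{cp05}; for the others see
theorem~\ref{growth} and remark~\ref{rankone}.

Let the \textbf{comb} be the graph on $\bbn^2$ that joins $(n,k)$ to
$(n,k+1)$ and $(n,0)$ to $(n+1,0)$ for all $n$ and $k$. Its teeth are the
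sets $\{n\}\times\bbn$.

\begin{thm}\label{classify}
Let $D$ act on $\clh_{n,k}$ as the real number $d(n,k)$. Then $D$ is a
Dirac operator if and only if $|d(n,k)|\to\infty$ as $n+k\to\infty$ and the
increments of $d$ along the edges of the comb are bounded. In that case,
\begin{enumerate}
\item $|d(n,k)|\le a+b(n+k)$ for some $a,b>0$;
\item up to an operator of finite rank, $\sgn D=\pm(2P_F-I)$, where
$F\subset\bbn$ is finite and $P_F$ is the projection onto
$\bigoplus_{n\in F,\,k\in\bbn}\clh_{n,k}$.
\end{enumerate}
\end{thm}
\begin{proof}
The condition $|d|\to\infty$ is compactness of the resolvent. The
commutators $[D,x_j]$ are the entries of $DX-X(I\otimes D)$. The blocks of
this operator have norms
\[
 \alpha_{n,k}\,|d(n+1,k)-d(n,k)|\qquad\mbox{and}\qquad
 \beta_{n,k}\,|d(n,k+1)-d(n,k)|.
\]
There are at most two in each row and column, so the operator is bounded
exactly when these numbers are. If they are, lemma~\ref{blocks} shows that
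the increments along the comb are bounded. Conversely, suppose these
increments are at most $c$. Going down one tooth and up the next gives
$|d(n+1,k)-d(n,k)|\le(2k+1)c$. Since $(2k+1)q^k$ is bounded and
$\beta_{n,k}\le1$, the block norms are bounded.

Part~1 holds because $(n,k)$ is at distance $n+k$ from $(0,0)$. If the sign
of $d$ changes along an edge, then $|d|\le c$ at its ends, so there are
only finitely many such edges. Hence the sign is constant on
$\{(n,k):n\ge n_0\}$ for some $n_0$, and is eventually constant along each
of the remaining teeth. This is part~2.
\end{proof}

\paragraph{The index pairing.}
Following~\cite{cp05}, let $D$ be given by
\[
 d(0,k)=-k,\qquad d(n,k)=n+k\quad(n>0),
\]
and let $\gamma=p(z^*-1)+1$, where $p=\chi_{\{1\}}(y)$. By
lemma~\ref{normal}, $\gamma$ is a unitary in $C(S_q^{2\ell+1})$. Let $Q$ be
the projection onto $\clk=\bigoplus_k\clh_{0,k}$. It differs from
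$(I-\sgn D)/2$ by a projection of rank one.

\begin{thm}\label{index}
This $D$ is an equivariant $(2\ell+1)$-summable Dirac operator on
$L_2(S_q^{2\ell+1})$, and $Q\gamma Q$ has index $1$ on $\clk$. In
particular, $D$ pairs nondegenerately with $K_1(C(S_q^{2\ell+1}))$. Every
equivariant Dirac operator $D_0$ on $L_2(S_q^{2\ell+1})$ satisfies
$|D_0|\le a+b|D|$ for some $a,b>0$.
\end{thm}
\begin{proof}
The increments of $d$ along the comb are $\pm1$, and $|d(n,k)|=n+k$. So
theorem~\ref{classify} shows that $D$ is a Dirac operator and gives the
last assertion; for $\ell=1$ use theorem~\ref{growth}. By (R2),
\[
 \dim\clh_{n,k}=\frac{n+k+\ell}{\ell}
    \binom{n+\ell-1}{\ell-1}\binom{k+\ell-1}{\ell-1}.
\]
The sum of these numbers over $n+k\le t$ has order $t^{2\ell+1}$, which
gives the summability.

Fix $\theta\in(q,1)$. By lemma~\ref{normal}, the spectrum of the normal
element $z$ lies in the union of the circle $|\zeta|=1$ and the disc
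$|\zeta|\le q$. We have $\gamma^*=f(z)$, where $f(\zeta)=\zeta$ on the
circle and $f(\zeta)=1$ on the disc. For $0\le s\le1$, the function
$(1-s)f(\zeta)+s(\zeta+\theta)$ equals $\zeta+s\theta\ne0$ on the circle
and has positive real part on the disc. Thus $\gamma^*$ is joined to
$z+\theta$ by a path of invertibles in $C(S_q^{2\ell+1})$. Their
compressions to $\clk$ are Fredholm, because $Q$ has compact commutators
with this algebra. It is therefore enough to show that $Q(z+\theta)Q$ has
index $-1$.

By (\ref{steps}), $z_j\clh_{0,k}\subset\clh_{0,k+1}$. So the monomials
$z^{\mathbf a}=z_1^{a_1}\cdots z_{\ell+1}^{a_{\ell+1}}$ with $\sum a_j=k$
lie in $\clh_{0,k}$. By (\ref{relations}) their span contains all products
of $k$ of the $z_j$. It is thus a nonzero subrepresentation, and equals
$\clh_{0,k}$. For fixed $k$ they have distinct weights. Hence the monomials
form an orthogonal basis of $\clk$, on which $z$ acts by
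\[
 z\cdot z^{\mathbf a}=q^{a_1+\dots+a_\ell}\,z^{\mathbf a}z.
\]
Write $\clk=\clk_0\oplus\clk_1$, where $\clk_0$ is spanned by
$1,z,z^2,\dots$ and $\clk_1$ by the other monomials. Both summands are
invariant under $z$.

The vectors $z^{\mathbf a}z$ are again mutually orthogonal. So part~1 of
lemma~\ref{normal} shows that $z$ has norm at most $q<\theta$ on $\clk_1$,
and $z+\theta$ is invertible there. On $\clk_0$, $z$ is a weighted shift
with weights $\|z^{n+1}\|_2/\|z^n\|_2$, which tend to $1$ by part~2 of the
same lemma. It is therefore a compact perturbation of the unilateral shift
$S$, and
\[
 \ind Q(z+\theta)Q=\ind(S+\theta)=-1.
\]
Finally, $K_1(C(S_q^{2\ell+1}))\cong\bbz$ (\cite{hs,vs}). The index map
takes the value $1$, so it is an isomorphism onto $\bbz$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
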